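# Universal and sharp bounds on relative modular Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chialastri, Minz and Sanders bound the relative modular Hamiltonian of two states by conjugates of the modular Hamiltonian of a reference state on a larger or smaller algebra. Their theorem assumes that both states factorise through suitably localised unitaries. They ask whether all standard states do, and whether the bounds lose information. We prove that all standard states factorise exactly, for every inclusion of factors with properly infinite relative commutant. For hyperfinite type III₁ factors we also prove that both bounds are sharp, for every pair of states and with the algebras held fixed: suitable factorisations make the operator bounds converge in the strong resolvent sense and the entropy bounds converge to the relative entropy. For general type III₁ factors we characterise operator sharpness and compute the best upper entropy bound.

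## 1. Introduction

### 1.1 The bounds

The Hilbert space $\mathcal H$ is separable. A *standard* vector for a von Neumann algebra $R$ is a cyclic and separating unit vector. We write $\omega_\xi=\langle\xi,\,\cdot\,\xi\rangle$ and $\omega_\xi^R=\omega_\xi|_R$.

For standard $\Psi,\Phi$, the closure of $x\Psi\mapsto x^*\Phi$, $x\in R$, has polar decomposition $J^R_{\Phi,\Psi}(\Delta^R_{\Phi,\Psi})^{1/2}$. The relative modular Hamiltonian and Araki's relative entropy [Ar] are
$$K^R_{\Phi,\Psi}=-\log\Delta^R_{\Phi,\Psi},\qquad S_R(\Psi\|\Phi)=S(\omega^R_\Psi\|\omega^R_\Phi)=\langle\Psi,K^R_{\Phi,\Psi}\Psi\rangle .$$
We abbreviate $K^R_\Omega=K^R_{\Omega,\Omega}$. Expectation values are spectral integrals.

We write $K_1\preceq K_2$ if $(1+se^{-K_1})^{-1}\le(1+se^{-K_2})^{-1}$ for all $s>0$. This implies $\langle Z,K_1Z\rangle\le\langle Z,K_2Z\rangle$ whenever both sides are defined; see (5.1).

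Fix an inclusion $N\subset M$ and a vector $\Omega$ that is standard for both algebras. Let $u,v\in M$ and $u',v'\in N'$ be unitaries.

- An **upper factorisation** of a pair $(\Psi,\Phi)$ of standard vectors for $N$ is a representation $\Psi=v'v\Omega$, $\Phi=u'u\Omega$. It defines
$$K^+=v'u\,K^M_\Omega\,u^*v'^*,\qquad S^+=\langle\Psi,K^+\Psi\rangle=\langle u^*v\Omega,K^M_\Omega u^*v\Omega\rangle .$$
- A **lower factorisation** of a pair $(\Psi,\Phi)$ of standard vectors for $M$ is a representation $\Psi=vv'\Omega$, $\Phi=uu'\Omega$. It defines
$$K^-=uv'\,K^N_\Omega\,v'^*u^*,\qquad S^-=\langle\Psi,K^-\Psi\rangle\quad\text{(when defined)}.$$

The main theorem of Chialastri, Minz and Sanders [CMS], with the remark following it, states that whenever such factorisations exist,
$$K^N_{\Phi,\Psi}\preceq K^+,\quad S_N(\Psi\|\Phi)\le S^+,\qquad\text{respectively}\qquad K^-\preceq K^M_{\Phi,\Psi},\quad S^-\le S_M(\Psi\|\Phi).\tag{1.1}$$

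### 1.2 What was known

For type III₁ factors, [CMS] observe that a dense set of vectors factorises, by the Connes–Størmer theorem [CS]. For coherent states of free scalar fields on wedges, and on double cones in the massless case, they show that the entropy bounds become exact as the regions are squeezed together. They leave three questions open.

1. Do all pairs of standard states factorise?
2. Do the bounds lose information in general, and do the operator bounds converge?
3. For type III algebras, does the existence of a non-signalling unitary taking $\Omega$ to $\Psi$ imply that $\Psi$ factorises?

Several earlier results are related to the first question. Kawahigashi, Ogata and Størmer [KOS] show that a unitary of a type III factor can move a normal state to any prescribed faithful state on a *finite-dimensional* subalgebra. For general algebras they obtain a state-preserving embedding, without control of its unitary conjugacy class. Statistical independence [FlS] and local preparability [We] give joint extensions of states and non-unitary preparations. Dixmier and Maréchal [DM] give common cyclic vectors, without constraints on the induced states. A factorisation needs exact states and cyclicity at the same time.

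By a different method, Fröb and Sangaletti [FrS] bound the relative entropy of non-unitary excitations from above using $L^p$ norms.

### 1.3 New results

**Theorem A (universality).** *Suppose that $N'\cap M$ is properly infinite. The following are equivalent.*

- *(a) $pq\ne0$ for all non-zero projections $p\in N$, $q\in M'$ (the Schlieder property).*
- *(b) Every standard vector for $N$ equals $v'v\Omega$ for some unitaries $v\in M$, $v'\in N'$.*
- *(c) Every standard vector for $M$ equals $vv'\Omega$ for some unitaries $v\in M$, $v'\in N'$.*

*Condition (a) holds if $N$ or $M$ is a factor. In that case the bounds (1.1) apply to all pairs of standard vectors.*

Call $N\subset M$ **approximately expected** if there is a net of normal unital completely positive maps $P_i:M\to N$ with $P_i(c)\to c$ σ-weakly for every $c\in N$. This is a relative injectivity property; compare [BMO].

**Theorem B (sharpness).** *Let $N\subset M$ be type III₁ factors with $N'\cap M$ properly infinite.*

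1. *For $\Psi,\Phi$ standard for $N$, the infimum of $S^+$ over all upper factorisations equals*
$$\inf\{S(\tilde\psi\|\tilde\phi):\ \tilde\psi,\tilde\phi\text{ are normal states on }M\text{ extending }\omega^N_\Psi,\ \omega^N_\Phi\}.$$
2. *For $\Psi,\Phi$ standard for $N$, there is a sequence of upper factorisations with $K_k^+\to K^N_{\Phi,\Psi}$ in the strong resolvent sense if and only if $N\subset M$ is approximately expected. The sequence can then be chosen so that also $S^+_k\to S_N(\Psi\|\Phi)$.*
3. *For $\Psi,\Phi$ standard for $M$, there is a sequence of lower factorisations with $K_k^-\to K^M_{\Phi,\Psi}$ in the strong resolvent sense if and only if $M'\subset N'$ is approximately expected. The sequence can then be chosen so that also $S^-_k\to S_M(\Psi\|\Phi)$.*

**Corollary C.** *Let $R_1\subset R_2\subset R_3$ be type III₁ factors with a common standard vector $\Omega$, and let $R_1'\cap R_2$ and $R_2'\cap R_3$ be properly infinite. If $R_2$ is hyperfinite, then every pair $(\Psi,\Phi)$ of standard vectors for $R_2$ has lower factorisations for $R_1\subset R_2$ and upper factorisations for $R_2\subset R_3$ such that*
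$$K_k^-\preceq K^{R_2}_{\Phi,\Psi}\preceq K_k^+,\qquad K_k^\pm\to K^{R_2}_{\Phi,\Psi}\ \text{(strong resolvent)},\qquad S_k^\pm\to S_{R_2}(\Psi\|\Phi)\in[0,\infty].$$
*Conversely, if one of the two inclusions is split, then operator convergence on that side for a single pair forces $R_2$ to be hyperfinite.*

In quantum field theory, the relative commutant is properly infinite as soon as the larger region contains a region that is spacelike to the smaller one and has a type III algebra. Under standard assumptions, local algebras are hyperfinite type III₁ factors [BDF]. Corollary C then says that the reference modular Hamiltonian of one fixed larger region, or one fixed smaller region, recovers every relative modular Hamiltonian and every relative entropy of the middle region. The regions need not be squeezed, and the states need no regularity.

Following [CMS], a unitary $w$ on $\mathcal H$ is *non-signalling* if $wM'w^*\subset N'$. Theorem A answers the third question positively for factors with properly infinite relative commutant. Without that hypothesis the answer is negative.

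**Proposition D.** *Let $N\subset M$ be type III factors. Every standard vector for $N$ equals $w\Omega$ for a non-signalling unitary $w$. If $N=M$, some standard vector is not of the form $v'v\Omega$ with unitaries $v\in M$, $v'\in N'$.*

These are existence results and give no closed formulas for the unitaries. The optimisation in Theorem B runs over all four unitaries, even when $\Phi=\Omega$. We do not decide the first question for proper inclusions whose relative commutant is not properly infinite.

Section 3 proves Theorem A by a repair procedure and a Baire argument. Theorem B needs more, because relative entropy is only lower semicontinuous. Section 4 constructs exact factorisations with uniformly controlled spectral tails, and Sections 5 and 6 deduce convergence.

## 2. Preliminaries

In this section $R$ is a von Neumann algebra with a standard vector. For $a\in R$ and $\rho\in R_*^+$, put $a\rho a^*=\rho(a^*\cdot a)$. We use the following standard facts; see [Ta] for (F1) and (F2).

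**(F1)** If $\omega^R_\eta=\omega^R_\xi$, then $x\xi\mapsto x\eta$ defines a partial isometry in $R'$ from $\overline{R\xi}$ onto $\overline{R\eta}$. It is unitary if both vectors are cyclic for $R$.

**(F2)** Each $\rho\in R_*^+$ is induced by a unique vector $\rho^{1/2}$ in the natural cone. This vector is standard if $\rho$ is a faithful state. One has $\|\rho^{1/2}-\sigma^{1/2}\|^2\le\|\rho-\sigma\|$. If $\rho\le\sigma$, there is a contraction $a\in R$ with $a\sigma^{1/2}=\rho^{1/2}$. If $\rho$ is faithful, a bounded sequence $h_n\ge0$ with $\rho(h_n)\to0$ tends to $0$ strongly.

**(F3)** Every isometry $v\in R$ is a strong limit of unitaries in $R$. Indeed, put $e_k=v^k(1-vv^*)v^{*k}$ for $k\ge0$, and take $v(1-\sum_{k\ge n}e_k)+v^{*n}e_n+\sum_{k>n}e_k$.

**(F4)** (Connes–Størmer [CS].) If $R$ is a type III₁ factor, the unitary orbit of any normal state is norm dense in the set of normal states.

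For unit vectors, $\|\omega_\xi-\omega_\eta\|\le2\|\xi-\eta\|$. For a contraction $a$,
$$\|(1-a)\theta\|^2\le2\,\omega_\theta(1-\operatorname{Re}a),\tag{2.1}$$
with equality if $a$ is an isometry.

For $\chi,\rho\in R_*^+$ and $t>0$, put
$$E_t(\chi,\rho)=\|(\chi-t\rho)_+\|=\sup_{0\le h\le1}\big(\chi(h)-t\rho(h)\big).$$
This quantity is non-increasing in $t$. It does not increase under composition with a normal unital positive map. It changes by at most $\|\chi-\chi'\|+t\|\rho-\rho'\|$ when $(\chi,\rho)$ is replaced by $(\chi',\rho')$. If $\rho$ is faithful, then $E_t(\chi,\rho)\to0$ as $t\to\infty$, because a maximiser satisfies $\rho(h)\le\|\chi\|/t$.

For any $\eta,\xi\in\mathcal H$ and $t>0$ there is $a\in R'$ with
$$\|a\|^2\le t,\qquad\|\eta-a\xi\|^2\le E_t(\omega^R_\eta,\omega^R_\xi).\tag{2.2}$$
To see this, let $\sigma=(\omega^R_\eta-t\omega^R_\xi)_+$. The map $\sqrt t\,x\xi\oplus x\sigma^{1/2}\mapsto x\eta$ extends to an $R$-linear contraction $\mathcal H\oplus\mathcal H\to\mathcal H$. Hence $\eta=\sqrt t\,a_1\xi+a_2\sigma^{1/2}$ with contractions $a_1,a_2\in R'$.

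The first lemma is a von Neumann algebra form of the smoothing operator of Datta and Renner [DR].

**Lemma 1.** *For $\rho,\sigma\in R_*^+$ there is a contraction $a\in R$ with $a(\rho+\sigma)a^*=\rho$ and $(\rho+\sigma)(1-\operatorname{Re}a)\le\|\sigma\|$.*

*Proof.* Choose $a$ with $a(\rho+\sigma)^{1/2}=\rho^{1/2}$. By (F2),
$$2(\rho+\sigma)(1-\operatorname{Re}a)=\|(\rho+\sigma)^{1/2}-\rho^{1/2}\|^2+\|\sigma\|\le2\|\sigma\|.\qquad\square$$

## 3. Standard vectors with prescribed marginals

In this section $A$ and $C$ are commuting von Neumann algebras, each with a standard vector. We assume that $A'\cap C'$ is properly infinite, so that it contains a unital copy of $B(\ell^2)$. We also assume that non-zero projections of $A$ and $C$ have non-zero product. These assumptions are symmetric in $A$ and $C$.

For $\alpha\in A_*^+$ and $\gamma\in C_*^+$, define the closed set
$$X(\alpha,\gamma)=\{\xi\in\mathcal H:\ \omega_\xi^A=\alpha,\ \omega^C_\xi=\gamma\}.$$
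Let $X^\circ(\alpha,\gamma)$ be the subset of vectors that are cyclic for both $A$ and $C$. Such vectors are also separating for both.

The next lemma is a vector form of W\*-independence; compare [FlS].

**Lemma 2.** *If $\alpha(1)=\gamma(1)$, then $X(\alpha,\gamma)\neq\emptyset$.*

*Proof.* We first show that for non-zero $\alpha,\gamma$ there is $\zeta\ne0$ with $\omega^A_\zeta\le\alpha$ and $\omega^C_\zeta\le\gamma$.

Choose a unit vector $\eta$ in the range of the product of the two support projections. For $\varepsilon>0$, Lemma 1 with $\sigma=\varepsilon\omega_\eta^A$ gives a contraction $a_\varepsilon\in A$ with
$$\varepsilon\,\omega^A_{a_\varepsilon\eta}\le\alpha,\qquad\alpha(1-\operatorname{Re}a_\varepsilon)\le\varepsilon .$$
By (2.1), $a_\varepsilon\to1$ strongly on $\overline{A'\alpha^{1/2}}$ as $\varepsilon\to0$. This subspace is the range of the support of $\alpha$, so $a_\varepsilon\eta\to\eta$. Choose $c_\varepsilon\in C$ in the same way. Then $a_\varepsilon c_\varepsilon\eta\to\eta$, and $\zeta=\sqrt\varepsilon\,a_\varepsilon c_\varepsilon\eta$ has the required properties for small $\varepsilon$.

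By Zorn's lemma, choose a maximal set $\{\zeta_i\}$ of non-zero vectors with $\sum_i\omega^A_{\zeta_i}\le\alpha$ and $\sum_i\omega^C_{\zeta_i}\le\gamma$. It is countable. The two remainders have equal mass. If they were non-zero, the first step would give a further vector, which we could scale down to make it distinct from all $\zeta_i$. So both remainders vanish.

Take isometries $r_i\in A'\cap C'$ with orthogonal ranges. Then $\sum_ir_i\zeta_i\in X(\alpha,\gamma)$. $\square$

**Lemma 3 (repair).** *Let $\alpha,\gamma$ be normal states. Suppose $\omega^A_\eta=\alpha$, and put $\delta=\|\omega_\eta^C-\gamma\|$. There are $h\in C$ and isometries $w_n\in A'$ such that*
$$0\le h\le2,\qquad\gamma(h)\le\delta/2,\qquad\omega_\eta(h)\le\delta/2,\qquad w_n\eta\in X(\alpha,\gamma),$$
*and $\|(w_n-1)\theta\|^2\to2\omega_\theta(h)$ for every $\theta\in\mathcal H$.*

*Proof.* Let $\sigma=(\omega^C_\eta-\gamma)_+$. Then $\|\sigma\|=\delta/2$ and $\omega^C_\eta\le\gamma+\sigma$. Lemma 1 gives a contraction $c\in C$ such that $\omega^C_{c\eta}\le\gamma$ and such that $h=1-\operatorname{Re}c$ satisfies the stated bounds.

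Put $d=(1-c^*c)^{1/2}$. The functionals $\omega^A_{d\eta}$ and $\gamma-\omega^C_{c\eta}$ have equal mass. By Lemma 2, some vector $\zeta$ induces both. By (F1), there is a partial isometry $b\in A'$ with $bd\eta=\zeta$ and $b^*bd\eta=d\eta$.

In $B(\ell^2)\subset A'\cap C'$ choose, for each $n$, isometries $r_{n,0},r_{n,1},r_{n,2}$ with orthogonal ranges, where $r_{n,0}$ fixes the first $n$ basis vectors. Then $r_{n,0}\to1$ strongly and $r_{n,1},r_{n,2}\to0$ weakly. Define
$$w_n=r_{n,0}\,c+r_{n,1}\,bd+r_{n,2}(1-b^*b)d\in A'.$$
We have $w_n^*w_n=c^*c+d^2=1$, so $w_n\eta$ induces $\alpha$ on $A$. Also $w_n\eta=r_{n,0}c\eta+r_{n,1}\zeta$ induces $\omega^C_{c\eta}+\omega^C_\zeta=\gamma$ on $C$. Finally $w_n\to c$ weakly, and the equality case of (2.1) gives the last claim. $\square$

The following is a version of the Dixmier–Maréchal theorem [DM] with both marginals prescribed.

**Proposition 4.** *If $\alpha,\gamma$ are faithful normal states, then $X^\circ(\alpha,\gamma)$ is a dense $G_\delta$ subset of the non-empty set $X(\alpha,\gamma)$.*

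*Proof.* Put $X=X(\alpha,\gamma)$ and $\Theta=\alpha^{1/2}$. The vector $\Theta$ is cyclic for $A$. So the $A$-cyclic vectors in $X$ form the intersection of the open sets
$$O_k=\{\xi\in X:\ \operatorname{dist}(\Theta,A\xi)<1/k\}.$$
We show that each $O_k$ is dense.

Let $\xi\in X$. By (F1), $\xi=v\Theta$ for an isometry $v\in A'$. By (F3), there are unitaries $u_j\in A'$ with $\eta_j=u_j\Theta\to\xi$. Each $\eta_j$ is cyclic for $A$ and induces $\alpha$, and $\|\omega^C_{\eta_j}-\gamma\|\to0$.

Apply Lemma 3 to $\eta_j$. The resulting operators satisfy $\omega_{\eta_j}(h_j)\to0$ and $\gamma(h_j)\to0$. Since $\gamma$ is faithful, also $\omega_\Theta(h_j)\to0$. We can therefore select isometries $w_j\in A'$ with
$$w_j\eta_j\in X,\qquad w_j\eta_j\to\xi,\qquad w_j\Theta\to\Theta .$$
The space $\overline{Aw_j\eta_j}=w_j\mathcal H$ contains $w_j\Theta$. Hence $w_j\eta_j\in O_k$ for large $j$.

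The same argument applies with $A$ and $C$ exchanged. Baire's theorem finishes the proof. $\square$

**Proof of Theorem A.** Assume (a), and let $\Psi$ be standard for $N$. Apply Proposition 4 with $A=M'$ and $C=N$, and choose $\xi\in X^\circ(\omega_\Omega^{M'},\omega_\Psi^N)$. By (F1) for $M'$, we have $\xi=v\Omega$ with $v\in M$ unitary. By (F1) for $N$, we have $\Psi=v'\xi$ with $v'\in N'$ unitary. This proves (b).

Conversely, suppose that $pq=0$ for non-zero projections $p\in N$, $q\in M'$. Every $\Psi=v'v\Omega$ then satisfies
$$\omega_\Psi(p)=\omega_{v\Omega}(p)\le1-\omega_{v\Omega}(q)=1-\omega_\Omega(q)<1 .$$
But there are faithful normal states on $N$ whose value at $p$ is arbitrarily close to $1$, and each is induced by a standard vector. So (b) fails.

The equivalence of (a) and (c) is the same statement for $M'\subset N'$. Finally, a non-zero projection of a factor and a non-zero projection of its commutant always have non-zero product. $\square$

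**Proof of Proposition D.** Choose a type I$_\infty$ subfactor $F\subset N'$, and put $M_1=N\vee F\cong N\bar\otimes B(\ell^2)\cong N$. Isomorphisms of type III factors on separable Hilbert spaces are spatial, so $M_1=WNW^*$ for a unitary $W$. The vector $W\Omega$ is standard for $M_1$.

Let $\Psi$ be standard for $N$. Apply Proposition 4 with $A=M_1'$ and $C=N$. As above, we obtain $\Psi=v'vW\Omega$ with unitaries $v\in M_1$, $v'\in N'$. The unitary $w=v'vW$ satisfies
$$wM'w^*\subset wN'w^*=v'M_1'v'^*\subset N'.$$

Now let $N=M$. If $\Psi=v'v\Omega$, then the modular operators $\Delta_\Psi$ and $\Delta_\Omega$ are unitarily equivalent. Write $N\cong N\otimes M_2(\mathbb C)$, and let $\rho$ be a faithful normal state on $N$. For $0<\lambda<1$, the modular operator of $\rho\otimes\operatorname{Tr}(\operatorname{diag}(\lambda,1-\lambda)\,\cdot\,)$ has the eigenvalue $\lambda/(1-\lambda)$. Since $\Delta_\Omega$ has only countably many eigenvalues, for some $\lambda$ a standard vector inducing this state has no factorisation. $\square$

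## 4. Exact marginals with controlled tails

**Lemma 5.** *Let $R$ be a type III₁ factor, $\xi,\theta$ unit vectors, $0<\varepsilon<1$ and $\kappa>0$. There are a unitary $y\in R$ and an operator $a\in R'$ with*
$$\|(y-1)\xi\|<4\varepsilon,\qquad\|a\|\le2/\varepsilon,\qquad\|y\theta-a\xi\|<\kappa .$$

*Proof.* By (F3), it suffices to find an isometry $y$. All functionals below are restricted to $R$. Let $\tau>0$.

Choose a projection $p\neq0,1$ in $R$ and normal states $\rho_1,\rho_2$ supported under $1-p$ and $p$, respectively. By (F4), after conjugating these data by a unitary,
$$\rho=(1-\varepsilon^2)\rho_1+\varepsilon^2\rho_2\quad\text{satisfies}\quad\|\rho-\omega_\xi\|<\tau .$$
Lemma 1 with $\sigma=\varepsilon^2\omega_\theta$ gives a contraction $x\in R$ with $\omega_{x\theta}\le\varepsilon^{-2}\rho$ and $\rho(1-\operatorname{Re}x)\le\varepsilon^2$. Put $z=(1-p)x$ and $d=(1-z^*z)^{1/2}$.

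There is an isometry $r\in R$ with
$$rr^*=p,\qquad\big\|\omega_{rd\theta}-\|d\theta\|^2\rho_2\big\|<\tau .$$
Indeed, take any isometry $r_0\in R$ with range projection $p$. By (F4), a unitary $u_0\in R$ moves $\omega_{d\theta}$ to within $\tau$ of $\|d\theta\|^2r_0^*\rho_2r_0$. Put $r=r_0u_0$.

Define $y=z+rd$. It is an isometry, because $z^*r=0$.

*Approximation of $y\theta$.* We have $\omega_{z\theta}\le\varepsilon^{-2}(1-p)\rho(1-p)\le\varepsilon^{-2}\rho$ and $\rho_2\le\varepsilon^{-2}\rho$. So both $\eta=z\theta$ and $\eta=rd\theta$ satisfy $E_{\varepsilon^{-2}}(\omega_\eta,\omega_\xi)\le2\tau/\varepsilon^2$. Apply (2.2) to each and add. This gives $a\in R'$ with
$$\|a\|\le2/\varepsilon,\qquad\|y\theta-a\xi\|\le2\sqrt{2\tau}/\varepsilon .$$

*Displacement of $\xi$.* Put $\zeta=\rho^{1/2}$. Then $\|p\zeta\|=\varepsilon$, and $\|(1-x)\zeta\|\le\sqrt2\,\varepsilon$ by (2.1). Hence
$$\rho(1-\operatorname{Re}z)=\rho(1-\operatorname{Re}x)+\operatorname{Re}\langle p\zeta,x\zeta\rangle\le(2+\sqrt2)\varepsilon^2\le\tfrac72\varepsilon^2 .$$
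Since $d^2\le2(1-\operatorname{Re}z)$, we get $\|d\zeta\|^2\le7\varepsilon^2$. Thus $|\rho(rd)|\le\|p\zeta\|\,\|d\zeta\|\le\sqrt7\,\varepsilon^2$. It follows that $2\rho(1-\operatorname{Re}y)\le13\varepsilon^2$, and so
$$\|(y-1)\xi\|^2=2\omega_\xi(1-\operatorname{Re}y)\le13\varepsilon^2+4\tau .$$
Choose $\tau$ small enough. $\square$

For the rest of this section, $A$ and $C$ are as in Section 3 and are type III₁ factors. Their commutants are then type III₁ factors too. Fix faithful normal states $\alpha,\gamma$, and write $X=X(\alpha,\gamma)$ and $X^\circ=X^\circ(\alpha,\gamma)$.

**Lemma 6.** *Let $\xi\in X$, let $\theta$ be a unit vector, and let $t>1$. There are $\xi^+\in X$ and $a\in A$ with*
$$\|\xi^+-\xi\|\le7/t,\qquad\|a\|\le2t^2,\qquad\|\theta-a\xi^+\|^2\le4E_t(\omega^C_\theta,\gamma)+9/t .$$

*Proof.* Apply Lemma 5 to $R=A'$ with $\varepsilon=t^{-2}$ and $\kappa=1/(5t)$. The vector $\eta=y^*\xi$ satisfies
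$$\omega^A_\eta=\alpha,\qquad\|\eta-\xi\|<4/t^2,\qquad\|\theta-a\eta\|<\kappa .$$
Apply Lemma 3 to $\eta$. Here $\delta<8/t^2$, so
$$2\omega_\eta(h)<8/t^2,\qquad2\omega_\theta(h)\le4E_t(\omega_\theta^C,\gamma)+2t\gamma(h)<4E_t(\omega^C_\theta,\gamma)+8/t .$$
For large $n$, the isometry $w=w_n$ therefore satisfies $\|(w-1)\eta\|<3/t$ and $\|(w-1)\theta\|^2<4E_t(\omega^C_\theta,\gamma)+8/t$.

Put $\xi^+=w\eta\in X$. Then $\|\xi^+-\xi\|\le7/t$. Since $w$ commutes with $a$, we have $\|\theta-a\xi^+\|\le\|(1-w)\theta\|+\kappa$. Square this and use $4\kappa+\kappa^2\le1/t$. $\square$

For $s>0$ define
$$D_s(\zeta,\xi)=\inf_{a\in A}\big(\|\zeta-a\xi\|^2+\|a\|^2/s\big).$$
By (5.3) below, this quantity bounds a resolvent of the relative modular operator. The essential feature of the next estimate is that (4.2) does not depend on $L$.

**Proposition 7.** *Let $\xi\in X$, let $\zeta$ be a unit vector, and let $L\ge2$. Let $e:[1,\infty)\to[0,1]$ be non-increasing, with*
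$$E_t(\omega^C_\zeta,\gamma)\le e(t),\qquad E_t(\omega_\zeta^{A'},\omega^{A'}_\xi)\le e(t)+2t/L\qquad(t\ge1).\tag{4.1}$$
*Put $g(t)=e(t)+1/t$. Then there is $\hat\xi\in X^\circ$ with $\|\hat\xi-\xi\|\le14/L$ and*
$$D_s(\zeta,\hat\xi)\le220\,g(s^{1/320})\qquad\text{for all }s\ge1.\tag{4.2}$$

*Proof.* Put $t_n=L^{4^n}$ for $n\ge0$, and put $\xi_0=\xi$. Obtain $\xi_{n+1}\in X$ and $a_n$ by applying Lemma 6 to $\xi_n$, with parameter $t_n$ and the following target $\theta_n$.

- If $n\equiv0\pmod 3$, take $\theta_n=\zeta$. Then $a_n\in A$.
- If $n\equiv1\pmod 3$, take $\theta_n=\alpha^{1/2}$. Then $a_n\in A$.
- If $n\equiv2\pmod 3$, exchange the roles of $(A,\alpha)$ and $(C,\gamma)$, and take $\theta_n=\gamma^{1/2}$. Then $a_n\in C$.

Let $\epsilon_n$ be the quantity $E_{t_n}$ that occurs in this application. Since $\alpha$ and $\gamma$ are faithful, $\epsilon_n\to0$. If $3\mid n$, then $\epsilon_n\le e(t_n)$.

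Because $t_{n+1}=t_n^4\ge2t_n$, the sequence $\xi_n$ converges to some $\hat\xi\in X$, and $\|\hat\xi-\xi_n\|\le14/t_n$. Therefore
$$\|\theta_n-a_n\hat\xi\|^2\le2\Big(4\epsilon_n+\frac9{t_n}\Big)+2\Big(2t_n^2\cdot\frac{14}{t_n^4}\Big)^2\le8\epsilon_n+\frac{214}{t_n}.\tag{4.3}$$
In particular $\alpha^{1/2}\in\overline{A\hat\xi}$ and $\gamma^{1/2}\in\overline{C\hat\xi}$. Hence $\hat\xi\in X^\circ$.

Suppose $s\ge L^5$. Choose $n$ divisible by $3$ with $t_n^5\le s\le t_{n+3}^5=t_n^{320}$. By (4.3) and $\|a_n\|^2/s\le4/t_n$,
$$D_s(\zeta,\hat\xi)\le8e(t_n)+218/t_n\le220\,g(s^{1/320}).$$

Suppose $1\le s\le L^5$, and put $t=s^{1/10}\le\sqrt L$. By (4.1) and $\|\hat\xi-\xi\|\le14/L$,
$$E_t(\omega^{A'}_\zeta,\omega^{A'}_{\hat\xi})\le e(t)+30t/L\le e(t)+30/t .$$
Now (2.2) gives $D_s(\zeta,\hat\xi)\le e(t)+30/t+t/s\le31g(t)$. This implies (4.2), because $g$ is non-increasing. $\square$

If $\int_1^\infty e(t)\,dt/t<\infty$, a change of variable shows that the right side of (4.2) is integrable against $ds/s$ on $[1,\infty)$.

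## 5. Resolvents and relative entropy

Let $B$ be a positive injective self-adjoint operator and $Z$ a unit vector. Put $r(s)=\langle Z,(1+sB)^{-1}Z\rangle$. Then
$$\langle Z,(-\log B)Z\rangle=\int_1^\infty r(s)\frac{ds}s-\int_0^1\big(1-r(s)\big)\frac{ds}s,\tag{5.1}$$
whenever one of the integrals is finite. Indeed, the two integrals are the expectations of $\log(1+B^{-1})$ and $\log(1+B)$.

Let $\theta,\xi$ be standard for $R$, and put $\Delta=\Delta^R_{\xi,\theta}$. By the spectral theorem,
$$\min_\eta\big(\|\zeta-\eta\|^2+s\|\Delta^{1/2}\eta\|^2\big)=\langle\zeta,s\Delta(1+s\Delta)^{-1}\zeta\rangle\qquad(\zeta\in\mathcal H).$$
Since $R\theta$ is a core for $\Delta^{1/2}$, this gives
$$\|\zeta\|^2-\langle\zeta,(1+s\Delta)^{-1}\zeta\rangle=\inf_{x\in R}\big(\|\zeta-x\theta\|^2+s\|x^*\xi\|^2\big).\tag{5.2}$$
For $a\in R'$ we have $\langle\zeta,x\theta\rangle=\langle\zeta-a\xi,x\theta\rangle+\langle x^*\xi,a^*\theta\rangle$. Inserting this in (5.2) and completing the squares yields
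$$\langle\zeta,(1+s\Delta)^{-1}\zeta\rangle\le\inf_{a\in R'}\big(\|\zeta-a\xi\|^2+\|a\|^2/s\big).\tag{5.3}$$

For $c\in R$ and $\chi,\rho\in R_*^+$, define
$$G^R_c(\chi,\rho)=\inf_{x\in R}\big[\chi\big((c-x)^*(c-x)\big)+\rho(xx^*)\big].$$
For normal states put $F_s(\chi,\rho)=1-G^R_1(\chi,s\rho)$. Then
$$S(\chi\|\rho)=\int_1^\infty F_s(\chi,\rho)\frac{ds}s-\int_0^1\big(1-F_s(\chi,\rho)\big)\frac{ds}s .\tag{5.4}$$
For faithful states this follows from (5.1) and (5.2). For arbitrary normal states it is Kosaki's variational formula [Ko].

Taking $x=1$ shows that $0\le1-F_s\le s$. Taking $0\le x\le1$ shows that $E_s\le F_s$. Consequently,
$$S(\chi\|\rho)<\infty\quad\Longrightarrow\quad\int_1^\infty E_t(\chi,\rho)\frac{dt}t<\infty .\tag{5.5}$$
Exact formulas relating $S$ and $E_t$ are known [Fr, CFLS], but we need only (5.5).

**Lemma 8.** *For $\chi,\chi',\rho,\rho'\in R_*^+$,*
$$\big|G^R_c(\chi',\rho')^{1/2}-G^R_c(\chi,\rho)^{1/2}\big|\le\|c\|\big(\|\chi-\chi'\|+\|\rho-\rho'\|\big)^{1/2}.$$

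*Proof.* Put $\chi_1=\chi+(\chi'-\chi)_+$ and $\rho_1=\rho+(\rho'-\rho)_+$. Then $G^R_c(\chi',\rho')\le G^R_c(\chi_1,\rho_1)$. By (F2), there are contractions $a,b\in R$ with $a\chi_1^{1/2}=\chi^{1/2}$ and $b\rho_1^{1/2}=\rho^{1/2}$.

Given $x\in R$, put $x_1=b^*xa+(1-b^*)c$. Then
$$(c-x_1)\chi_1^{1/2}=b^*(c-x)\chi^{1/2}+b^*c\,(\chi_1^{1/2}-\chi^{1/2}),$$
$$x_1^*\rho_1^{1/2}=a^*x^*\rho^{1/2}+c^*(\rho_1^{1/2}-\rho^{1/2}).$$
Apply the triangle inequality in $\mathcal H\oplus\mathcal H$, use (F2), and take the infimum over $x$. This gives one of the two inequalities. The other follows by symmetry. $\square$

## 6. Proof of Theorem B and Corollary C

We apply Sections 3 and 4 with $A=M'$, $C=N$ and $\alpha=\omega^{M'}_\Omega$. Write $X_\gamma^\circ=X^\circ(\alpha,\gamma)$. Until Section 6.4, $\Psi$ and $\Phi$ are standard for $N$, and
$$\psi=\omega^N_\Psi,\qquad\phi=\omega_\Phi^N,\qquad B=\Delta^N_{\Phi,\Psi}.$$

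By (F1), upper factorisations correspond to pairs $(\theta,\xi)\in X^\circ_\psi\times X^\circ_\phi$, through
$$\theta=v\Omega=v'^*\Psi,\qquad\xi=u\Omega=u'^*\Phi .$$
The map $x\theta\mapsto x^*\xi$, $x\in M$, is the Tomita operator of $(M,\Omega)$ multiplied by $v$ on the left and $u^*$ on the right. Hence $\Delta^M_{\xi,\theta}=u\Delta^M_\Omega u^*$, and
$$e^{-K^+}=v'\Delta^M_{\xi,\theta}v'^*,\qquad S^+=S(\omega^M_\theta\|\omega^M_\xi).\tag{6.1}$$
Restricting the infimum in (5.2) from $M$ to $N$ recovers the inequality $K^N_{\Phi,\Psi}\preceq K^+$ of [CMS].

**Lemma 9.** *Let $\gamma$ be a faithful normal state on $N$, and let $\chi_k$ be normal states on $M$ with $\|\chi_k|_N-\gamma\|\to0$. Then there are $\xi_k\in X^\circ_\gamma$ with $\|\omega^M_{\xi_k}-\chi_k\|\to0$.*

*Proof.* By (F4), there are unitaries $u_k\in M$ with $\|\omega^M_{u_k\Omega}-\chi_k\|\to0$. The vectors $u_k\Omega$ induce $\alpha$ on $M'$. By Lemma 3, their distance to $X(\alpha,\gamma)$ tends to $0$. By Proposition 4, so does their distance to $X^\circ_\gamma$. $\square$

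### 6.1 Part 1

By (6.1), each $S^+$ is the relative entropy of a pair of extensions.

Conversely, let $\tilde\psi,\tilde\phi$ be normal extensions with $S(\tilde\psi\|\tilde\phi)<\infty$, and put $e(t)=E_t(\tilde\psi,\tilde\phi)$. For $k\ge2$, Lemma 9 gives $\theta_k\in X^\circ_\psi$ and $\xi_k^0\in X_\phi^\circ$ whose states on $M$ are within $1/k$ of $\tilde\psi$ and $\tilde\phi$, respectively.

Condition (4.1) holds with $\zeta=\theta_k$, $\xi=\xi^0_k$ and $L=k$. Let $\xi_k\in X^\circ_\phi$ be the vector given by Proposition 7. Then $\omega^M_{\xi_k}\to\tilde\phi$ in norm. By Lemma 8,
$$F_s(\omega^M_{\theta_k},\omega^M_{\xi_k})\to F_s(\tilde\psi,\tilde\phi)\qquad(s>0).$$
For $s\ge1$, the left side is at most $220\,g(s^{1/320})$, by (5.2), (5.3) and (4.2). This bound is integrable against $ds/s$ by (5.5). For $s\le1$ we have $0\le1-F_s\le s$.

Dominated convergence in (5.4) shows that the factorisations $(\theta_k,\xi_k)$ satisfy $S^+_k\to S(\tilde\psi\|\tilde\phi)$. $\square$

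### 6.2 Part 2: sufficiency

We prove a slightly stronger statement, which will also give part 3.

**Proposition 10.** *Let $N\subset M$ be approximately expected, and let $Z$ be a unit vector with $S(\omega_Z^N\|\phi)<\infty$. There are upper factorisations of $(\Psi,\Phi)$ such that $K^+_k\to K^N_{\Phi,\Psi}$ in the strong resolvent sense and*
$$\langle Z,K_k^+Z\rangle\to\langle Z,K^N_{\Phi,\Psi}Z\rangle .$$
*All these expectations are defined in $[-\infty,\infty)$.*

*Proof.* **Step 1: approximate extensions.** By Mazur's theorem and separability of $N_*$, convex combinations of the given net form a sequence $P_k$ with
$$\|\chi\circ P_k|_N-\chi\|\to0\qquad\text{for all }\chi\in N_* .$$
Let $P_k=V_k^*\pi_k(\cdot)V_k$ be a Stinespring dilation. For $c\in N$,
$$\|\pi_k(c)V_k\Psi-V_kc\Psi\|^2=\psi(P_k(c^*c))-2\operatorname{Re}\psi(c^*P_k(c))+\psi(c^*c)\to0 .$$
Applying $V_k^*$, and comparing the vector functionals of $\pi_k$ at these two vectors, we obtain
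$$P_k(c)\Psi\to c\Psi,\qquad\|c(\psi\circ P_k)c^*-\omega^N_{c\Psi}\circ P_k\|\to0.\tag{6.2}$$

**Step 2: the factorisations.** Lemma 9 gives $\theta_k\in X^\circ_\psi$ and $\xi^0_k\in X^\circ_\phi$ with
$$\|\omega^M_{\theta_k}-\psi\circ P_k\|\to0,\qquad\|\omega^M_{\xi^0_k}-\phi\circ P_k\|\to0.\tag{6.3}$$
Write $\Psi=v_k'\theta_k$ with $v_k'\in N'$ unitary, and put $\zeta_k=v_k'^*Z$. Then $\omega^N_{\zeta_k}=\omega_Z^N$, and
$$\|\omega^M_{\zeta_k}-\omega^N_Z\circ P_k\|\to0.\tag{6.4}$$
Indeed, for a vector $Z=c\Psi$ with $c\in N$ we have $\zeta_k=c\theta_k$, so (6.4) follows from (6.2) and (6.3). Both functionals in (6.4) depend continuously on $Z$, uniformly in $k$, and $N\Psi$ is dense. So (6.4) holds for every $Z$.

Choose $L_k\to\infty$ such that the norms in (6.3) and (6.4) are at most $1/L_k$. After dropping finitely many terms, $L_k\ge2$. Put $e(t)=E_t(\omega^N_Z,\phi)$. Since $E_t(\omega^N_Z\circ P_k,\phi\circ P_k)\le e(t)$, condition (4.1) holds for $\zeta_k$, $\xi^0_k$ and $L_k$.

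Let $\xi_k\in X^\circ_\phi$ be given by Proposition 7. Use the factorisations $(\theta_k,\xi_k)$, and put $B_k=e^{-K_k^+}$. We still have $\|\omega^M_{\xi_k}-\phi\circ P_k\|\to0$. By (6.1), (5.3) and (4.2),
$$r_k(s):=\langle Z,(1+sB_k)^{-1}Z\rangle\le220\,g(s^{1/320})\qquad(s\ge1).\tag{6.5}$$

**Step 3: operator convergence.** Put $Q_k=(1+B_k)^{-1}-(1+B)^{-1}$. By (1.1), $0\le Q_k\le1$. For $c\in N$, (5.2) gives
$$\langle c\Psi,Q_kc\Psi\rangle=G^N_c(\psi,\phi)-G^M_c(\omega^M_{\theta_k},\omega^M_{\xi_k}).$$
By Lemma 8 and the Kadison–Schwarz inequality for $P_k$,
$$G^M_c(\omega^M_{\theta_k},\omega^M_{\xi_k})=G^M_c(\psi\circ P_k,\phi\circ P_k)+o(1)\ge G^N_{P_k(c)}(\psi,\phi)+o(1).$$
By (5.2), $G^N_c(\psi,\phi)$ is a continuous function of the vector $c\Psi$. So the right side tends to $G_c^N(\psi,\phi)$ by (6.2).

Thus $\langle c\Psi,Q_kc\Psi\rangle\to0$ for all $c\in N$, and hence $Q_k\to0$ strongly. It follows that $f((1+B_k)^{-1})\to f((1+B)^{-1})$ strongly for every $f\in C[0,1]$. Take
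$$f(x)=\Big(\log\frac x{1-x}\pm i\Big)^{-1},\qquad f(0)=f(1)=0 .$$
This gives $K_k^+\to K^N_{\Phi,\Psi}$ in the strong resolvent sense.

**Step 4: expectations.** Let $r(s)=\langle Z,(1+sB)^{-1}Z\rangle$. By Step 3 and (1.1), $r_k\to r$ pointwise and $r\le r_k\le1$.

Consider (5.1) for $B_k$. The first integrals are finite and converge by dominated convergence, using (6.5) and (5.5). The second integrals converge in $[0,\infty]$ by Fatou's lemma and the inequality $0\le1-r_k\le1-r$. $\square$

If $S_N(\Psi\|\Phi)<\infty$, take $Z=\Psi$. Otherwise take $Z=\Phi$, and note that every $S^+$ is then infinite by (1.1). This proves sufficiency in part 2, including the statement about entropies.

### 6.3 Part 2: necessity

Suppose that upper factorisations $(\theta_k,\xi_k)$ satisfy $K_k^+\to K^N_{\Phi,\Psi}$ in the strong resolvent sense. Put $B_k=e^{-K^+_k}$, and define the antiunitaries
$$J=J^N_{\Phi,\Psi},\qquad J_k=J^M_{\xi_k,\theta_k},\qquad I_k=u_k'J_kv_k'^* .$$
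For $c\in N$, (6.1) gives
$$I_kB_k^{1/2}c\Psi=u_k'c^*\xi_k=c^*\Phi=JB^{1/2}c\Psi.\tag{6.6}$$
In particular $\|B_k^{1/2}c\Psi\|=\|B^{1/2}c\Psi\|$.

For $f\in C_c(0,\infty)$, we have $f(B_k)\to f(B)$ and $B_k^{1/2}f(B_k)\to B^{1/2}f(B)$ strongly. Hence, for $\eta\in\mathcal H$,
$$\langle f(B)\eta,B_k^{1/2}c\Psi\rangle=\langle B_k^{1/2}f(B_k)\eta,c\Psi\rangle+o(1)\to\langle f(B)\eta,B^{1/2}c\Psi\rangle .$$
The vectors $f(B)\eta$ are total. So $B_k^{1/2}c\Psi\to B^{1/2}c\Psi$ weakly, and therefore in norm. The space $B^{1/2}N\Psi=J^*N\Phi$ is dense, so (6.6) implies $I_k\to J$ strongly. Since these operators are antiunitary, also $I_k^*\to J^*$ strongly.

Relative modular conjugations exchange an algebra with its commutant. Thus $J_k^*MJ_k=M'\subset N'$ and $JN'J^*=N$. As in Longo's canonical endomorphism [Lo], the formula
$$P_k(m)=J\,v_k'\,J_k^*\,m\,J_k\,v_k'^*\,J^*$$
therefore defines a normal unital $*$-homomorphism $M\to N$. An element $c\in N$ commutes with $u_k'$, so
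$$P_k(c)=JI_k^*\,c\,I_kJ^*\to c\quad\text{strongly}.$$
Hence $N\subset M$ is approximately expected. $\square$

### 6.4 Part 3

Let $\Psi,\Phi$ be standard for $M$. The inclusion $M'\subset N'$ consists of type III₁ factors and has the same relative commutant as $N\subset M$.

A lower factorisation of $(\Psi,\Phi)$ for $N\subset M$ is exactly an upper factorisation of the reversed pair $(\Phi,\Psi)$ for $M'\subset N'$. Its upper operator is
$$uv'K^{N'}_\Omega v'^*u^*=-K^-,$$
and the operator being bounded is $K^{M'}_{\Psi,\Phi}=-K^M_{\Phi,\Psi}$. The equivalence in part 3 therefore follows from part 2.

For the entropies, apply Proposition 10 to $M'\subset N'$ and the reversed pair, with $Z=\Psi$. Its hypothesis holds because $S(\omega^{M'}_\Psi\|\omega^{M'}_\Psi)=0$. Along the resulting sequence the operators converge, each $S_k^-$ is defined, and $S^-_k\to S_M(\Psi\|\Phi)$. This includes the case of infinite relative entropy. $\square$

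### 6.5 Proof of Corollary C

By Connes' theorem [Co], see also [BO], the following are equivalent for a factor $N$ with separable predual:

- $N$ is hyperfinite;
- $N$ is injective;
- $\mathrm{id}_N$ is a pointwise σ-weak limit of maps $\beta_i\circ\lambda_i$, where $\lambda_i:N\to M_{n_i}(\mathbb C)$ and $\beta_i:M_{n_i}(\mathbb C)\to N$ are normal, unital and completely positive.

Each such $\lambda_i$ has the form $c\mapsto W_i^*(c\otimes1)W_i$ for an isometry $W_i:\mathbb C^{n_i}\to\mathcal H\otimes\ell^2$. This formula extends $\lambda_i$ normally to $B(\mathcal H)$. So every inclusion $N\subset M$ with $N$ a hyperfinite factor is approximately expected.

Conversely, suppose that $N\subset M$ is approximately expected and split, so that $N\subset F\subset M$ for a type I factor $F$. A pointwise σ-weak cluster point of the maps $P_i|_F$ is a completely positive projection of $F$ onto $N$. So $N$ is injective, and hence hyperfinite.

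The algebra $R_2'$ is anti-isomorphic to $R_2$, so it is hyperfinite exactly when $R_2$ is. Apply the two observations above to $R_2\subset R_3$ and to $R_2'\subset R_1'$, and use parts 2 and 3 of Theorem B. $\square$

## References

[Ar] H. Araki, Relative entropy of states of von Neumann algebras I, II, *Publ. RIMS* 11 (1976), 809–833; 13 (1977), 173–192.

[BDF] D. Buchholz, C. D'Antoni, K. Fredenhagen, The universal structure of local algebras, *Commun. Math. Phys.* 111 (1987), 123–135.

[BMO] J. Bannon, A. Marrakchi, N. Ozawa, Full factors and co-amenable inclusions, arXiv:1903.05395.

[BO] N. P. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.

[CFLS] R. Correa da Silva, M. B. Fröb, G. Lechner, L. Sangaletti, Integral representations of $f$-divergences for general von Neumann algebras, arXiv:2607.05195.

[CMS] A. Chialastri, C. Minz, K. Sanders, Bounds on relative modular Hamiltonians in general QFT, arXiv:2605.27198.

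[Co] A. Connes, Classification of injective factors, *Ann. of Math.* 104 (1976), 73–115.

[CS] A. Connes, E. Størmer, Homogeneity of the state space of factors of type III₁, *J. Funct. Anal.* 28 (1978), 187–196.

[DM] J. Dixmier, O. Maréchal, Vecteurs totalisateurs d'une algèbre de von Neumann, *Commun. Math. Phys.* 22 (1971), 44–50.

[DR] N. Datta, R. Renner, Smooth entropies and the quantum information spectrum, *IEEE Trans. Inform. Theory* 55 (2009), 2807–2815.

[FlS] M. Florig, S. J. Summers, On the statistical independence of algebras of observables, *J. Math. Phys.* 38 (1997), 1318–1328.

[Fr] P. E. Frenkel, Integral formula for quantum relative entropy implies data processing inequality, *Quantum* 7 (2023), 1102.

[FrS] M. B. Fröb, L. Sangaletti, Bounding relative entropy for non-unitary excitations in quantum field theory, arXiv:2604.18383.

[Ko] H. Kosaki, Relative entropy of states: a variational expression, *J. Operator Theory* 16 (1986), 335–348.

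[KOS] Y. Kawahigashi, Y. Ogata, E. Størmer, Normal states of type III factors, arXiv:1301.5737.

[Lo] R. Longo, Simple injective subfactors, *Adv. Math.* 63 (1987), 152–171.

[Ta] M. Takesaki, *Theory of Operator Algebras I, II*, Springer, 1979 and 2003.

[We] R. Werner, Local preparability of states and the split property in quantum field theory, *Lett. Math. Phys.* 13 (1987), 325–329.
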